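# Correlated Bilateral Trade: Budget Balance vs Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a buyer and a seller with independent values, the worst-case welfare of the best incentive-compatible mechanism is known exactly: it is a $0.8882\ldots$ fraction of the optimum. For correlated values, the best published guarantee is $1-1/e\approx 0.632$, and it has been open how much correlation can cost.

We show that it costs very little. Every finitely supported joint distribution admits a Bayesian incentive-compatible, interim individually rational mechanism that balances the budget in expectation and obtains $0.85$ of the optimal welfare. When the budget must balance in every outcome, we give a prior-free mechanism that obtains $0.69$ in every equilibrium. Finally, we strengthen the known impossibility for deterministic mechanisms.

## 1 Introduction

We study welfare in bilateral trade with correlated values. A seller holds an item worth $s$ to her, a buyer values it at $b$, and each value is known only to its owner. The goal is a Bayesian incentive-compatible (BIC) mechanism whose expected welfare is close to $\mathbb E[\max\{b,s\}]$. What is achievable depends on how tightly payments are constrained. We consider three nested classes of mechanisms:

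1. **Budget balance in expectation.** The buyer's expected payment equals the seller's expected receipt, and participation is interim individually rational (IR).
2. **Strong budget balance.** In addition, the two amounts are equal in every outcome.
3. **Deterministic trade at a price.** Either the item is traded at a price between the two reported values, or no money changes hands.

For independent values, the first two classes are well understood. Full efficiency is impossible [MS83], but half of the optimal gains from trade is always attainable [LQRW26]. Liu, Qin and Wang [LQW26] determined the exact worst-case welfare ratio, $0.88825\ldots$. Their theorem leaves correlation aside.

For correlated values, side bets in the style of [CM88, MR92] restore efficiency in the first class when beliefs satisfy a spanning condition. They give no worst-case guarantee. Dominant-strategy mechanisms guarantee no constant fraction of the welfare, even if they may burn money [DS24, BNS26].

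The best published guarantee that we know of, in any of the three classes, is due to Dobzinski and Shaulker [DS24]: letting the buyer make a take-it-or-leave-it offer yields $1-1/e$ of the optimal welfare. They also proved that the third class cannot guarantee more than $1/(1+\frac{\ln 2}{2})$. They asked for this gap to be closed, and for the power of randomized Bayesian mechanisms to be determined.

### Our Model

Each player has one of finitely many types, and the pair of types has an arbitrary joint distribution. A type determines the player's own value and may carry any further information about the other player. The table shows the range of the optimal worst-case welfare ratio.

| Class | Previously | This paper |
|---|---|---|
| Budget balance in expectation | $[0.632,\ 0.8883]$ | $[\mathbf{0.85},\ 0.8883]$ |
| Strong budget balance | $[0.632,\ 0.8883]$ | $[\mathbf{0.69},\ 0.8883]$ |
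| Deterministic trade at a price | $[0.632,\ 0.743]$ | $[0.632,\ \mathbf{0.732}]$ |

The bound $0.8883$ comes from the bounded independent instance of [LQW26]. It carries over to finite supports by rounding buyer values down and seller values up to a fine grid.

### Main Approach: Bounding the Power of Ladders

Our dual solutions resemble a construction in the work of Dobzinski, Eden, Goldner, Shaulker and Tsilivis [DEGST25] on interdependent values. Their main impossibilities place one player's types on a *ladder* with geometrically decreasing probabilities. Each type can imitate its neighbor, and adding up the incentive and participation constraints along the ladder shows that almost no trade can be financed.

In our setting, by duality, *every* obstruction to trade, under any correlated prior, is a pair of randomized ladders with a common geometric rate. We then show that when values are private, no such pair destroys much welfare (Section 3).

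**Informal Theorem:** Every joint distribution admits a BIC mechanism, balanced in expectation, that obtains $0.85$ of the optimal welfare. Hence correlation lowers the worst-case ratio by less than $0.04$.

Viewing incentive multipliers as flows goes back to [CDW16]. Bounding every feasible dual from below is the strategy that [BCWWX26] use for gains from trade between independent agents. Keeping the seller's expected value inside the dual inequality follows [LQW26]. Their reduction uses ironed virtual values of the marginal distributions, which no longer describe the dual under correlation. We construct an explicit allocation from the two ladders instead.

### Approach II: Letting an Informed Seller Make the Offer

The authors of [DEGST25] measure by one number how informative a player's signal is, and organize the analysis around that number. Our analysis also tracks one number, which reflects what the seller knows about the *buyer's* value, and we let the seller reveal it. She may take over the right to make the offer by paying a random fee proportional to her asking price. A seller who can predict the buyer's value finds the fee worth paying. A seller who would gamble on a rare high value does not (Section 4.1).

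**Informal Theorem:** There is a prior-free, strongly budget-balanced mechanism in which every equilibrium obtains $0.69$ of the optimal welfare.

The fee is a Harberger tax (see [WZ22]). Guarantees over all information structures and equilibria are in the spirit of [BD24].

A ladder also improves the impossibility of [DS24] (Section 4.2).

**Informal Theorem:** Deterministic trade at a price cannot guarantee more than $\frac{e}{e+1}$ of the optimal welfare.

### Future Work

We do not determine the exact constant in any of the three classes. The most immediate question is whether the first class has the same constant as for independent values. Our positive results use interim IR and finite type spaces, and it would be interesting to remove either restriction.

## 2 Preliminaries

An *information structure* consists of finite sets of buyer types $t$ and seller types $u$, values $b(t),s(u)\ge 0$, and a joint distribution in which every type has positive probability. Expectations are over this distribution. We write $OPT=\mathbb E[\max\{b,s\}]$.

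A *direct mechanism* specifies, for every pair of reports, a trade probability $x(t,u)\in[0,1]$, a payment $p_b(t,u)\in\mathbb R$ by the buyer, and a receipt $p_s(t,u)\in\mathbb R$ for the seller. Its welfare is $ALG=\mathbb E[s]+\mathbb E[(b-s)x]$. The second term is its *gains from trade*.

**Definition 1 (BIC and interim IR).** A mechanism is *BIC* if for all $t,t',u,u'$,
$$\mathbb E[b\,x(t,u)-p_b(t,u)\mid t]\ \ge\ \mathbb E[b\,x(t',u)-p_b(t',u)\mid t],$$
$$\mathbb E[p_s(t,u)-s\,x(t,u)\mid u]\ \ge\ \mathbb E[p_s(t,u')-s\,x(t,u')\mid u].$$
It is *interim IR* if both left-hand sides are always non-negative.

**Definition 2 (Budget balance).** A mechanism is *balanced in expectation* if $\mathbb E[p_b]=\mathbb E[p_s]$. It is *strongly budget-balanced* if $p_b=p_s$ at every profile.

## 3 Budget Balance in Expectation: A $0.85$ Guarantee

**Theorem 1.** *For every information structure there is a BIC and interim IR mechanism, balanced in expectation, with $ALG\ge 0.85\cdot OPT$.*

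The proof uses the following notion of a ladder.

**Definition 3 (Ladders).** A *buyer ladder* is an operator on functions $g(t,u)$ of the form
$$(Ag)(t,u)=\iota(t)\,g(t,u)+\sum_{t'}\lambda(t,t')\big(g(t,u)-g(t',u)\big),\qquad \iota,\lambda\ge0 .$$
A *seller ladder* $C$ is defined in the same way, acting on the second coordinate. The pair $(A,C)$ has *rate* $\alpha\geq 0$ if
$$\mathbb E[Ag]=\alpha\,\mathbb E[g]=\mathbb E[Cg]\quad\text{for every } g. \tag{1}$$
The *value* of an allocation $x$ against this pair is
$$\mathcal L(x)=\mathbb E\big[\,b\,(I+A)x-s\,(I+C)x\,\big].$$

One should picture a report that slides from $t$ to $t'$ at rate $\lambda(t,t')$ and leaves the market at rate $\iota(t)$. Condition (1) says that sliding preserves the joint distribution while its total mass decays geometrically.

We first state two lemmas and derive the theorem from them. Let $\gamma=0.85$ and $\delta=\frac{1-\gamma}{\gamma}=\frac3{17}$.

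**Lemma 1.** *There are a pair of ladders with some rate $\alpha\ge0$ and a BIC, interim IR mechanism, balanced in expectation, whose gains from trade equal $\max_{0\le x\le1}\mathcal L(x)$.*

**Lemma 2.** *Let $\alpha>0$ and $a=\frac{\alpha}{1+\alpha}$. There is a continuous function $\theta:[0,\infty)\to(0,1]$, bounded away from $0$, such that*
$$\int_0^i e^{-\tau}\big(1-\theta(i-\tau)\,e^{-(1+\alpha)\tau}\big)^{-a}\,d\tau\le 1+\delta\quad\text{for every } i\ge0, \tag{2}$$
$$\int_0^\infty \alpha e^{-\alpha\zeta}\Big(\frac1{\theta(\zeta)}-1\Big)\,d\zeta\le\delta. \tag{3}$$

*Proof of Theorem 1.* Take the ladders of Lemma 1, and let $x^*=\mathbf 1[b>s]$. It suffices to find $0\le x\le 1$ with
$$\mathcal L(x)\ \ge\ \gamma\,\mathbb E[(b-s)x^*]-(1-\gamma)\,\mathbb E[s]. \tag{4}$$
Adding $\mathbb E[s]$ to the right-hand side gives $\gamma\cdot OPT$. The allocation $x$ need not be implementable, since it only serves to bound the maximum in Lemma 1.

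Let $P_\tau=e^{-\tau A}$ and $Q_\sigma=e^{-\sigma C}$. We use three facts.

- Both operators have non-negative entries and row sums at most $1$, because $-A$ and $-C$ generate Markov chains with killing.
- They act on different coordinates. Hence $A$ and $P_\tau$ commute with $C$, with $Q_\sigma$, and with multiplication by $s$. Likewise, $C$ and $Q_\sigma$ commute with multiplication by any function of $t$.
- By (1), $\mathbb E[P_\tau g]=e^{-\alpha\tau}\mathbb E[g]$ and $\mathbb E[Q_\sigma g]=e^{-\alpha\sigma}\mathbb E[g]$.

If $\alpha=0$, take $x=\int_0^\infty\!\int_0^\infty e^{-\tau-\sigma}P_\tau Q_\sigma x^*\,d\tau\,d\sigma$. Then $0\le x\le1$. Since $\int_0^\infty e^{-\tau}(I+A)P_\tau\,d\tau=I$, and similarly for $C$, the three facts give $\mathcal L(x)=\mathbb E[(b-s)x^*]$. This proves (4), so from now on assume $\alpha>0$.

Let $\ell_\zeta=P_\zeta A\mathbf 1=-\frac{d}{d\zeta}P_\zeta\mathbf 1$. This is a non-negative function of $t$: it is the density of the time at which the buyer's report leaves the market. It satisfies
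$$P_\tau\ell_\zeta=\ell_{\tau+\zeta},\qquad \int_0^\infty\ell_\zeta\,d\zeta=\mathbf 1,\qquad \mathbb E[s\,\ell_\zeta]=\alpha e^{-\alpha\zeta}\,\mathbb E[s]. \tag{5}$$
The second identity holds because $\mathbb E[P_\zeta\mathbf 1]=e^{-\alpha\zeta}\to0$ and every type has positive probability. The third holds because $s\,\ell_\zeta=P_\zeta A s$.

Take $\theta$ from Lemma 2. For $\tau>0$ and $\zeta\geq 0$, define $\sigma=\sigma(\tau,\zeta)>0$ by
$$e^{-(1+\alpha)\sigma}=1-\theta(\zeta)\,e^{-(1+\alpha)\tau}, \tag{6}$$
and set
$$x=\gamma\int_0^\infty\!\!\int_0^\infty e^{-\tau}e^{\alpha\sigma}\,P_\tau Q_{\sigma}(\ell_\zeta\,x^*)\,d\tau\,d\zeta .$$
Informally, $x$ trades when trade would be efficient after both reports slide. Equation (6) pairs long slides of the buyer with short slides of the seller, and a value $\theta<1$ shortens the seller's slide further. All the integrals below converge absolutely, since $e^{\alpha\sigma}\le(1-e^{-(1+\alpha)\tau})^{-a}$ and $a<1$.

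*The allocation is feasible.* Since $0\le x^*\le1$, we have $0\le P_\tau Q_\sigma(\ell_\zeta x^*)\le\ell_{\tau+\zeta}$. Substitute $i=\tau+\zeta$ and apply (2) and (5):
$$0\le x\le\gamma\int_0^\infty \ell_i\int_0^i e^{-\tau}\big(1-\theta(i-\tau)e^{-(1+\alpha)\tau}\big)^{-a}d\tau\,di\le\gamma(1+\delta)=1 .$$

*The buyer's term.* The operator $Q_\sigma$ commutes with $b\,(I+A)P_\tau$. Inside the expectation it therefore contributes a factor $e^{-\alpha\sigma}$, which cancels $e^{\alpha\sigma}$. Hence
$$\mathbb E[b\,(I+A)x]=\gamma\int_0^\infty\!\!\int_0^\infty e^{-\tau}\,\mathbb E\big[b\,(I+A)P_\tau(\ell_\zeta x^*)\big]d\tau\,d\zeta=\gamma\int_0^\infty\mathbb E[b\,\ell_\zeta x^*]\,d\zeta=\gamma\,\mathbb E[b\,x^*].$$

*The seller's term.* In the same way, $P_\tau$ contributes a factor $e^{-\alpha\tau}$, so
$$\mathbb E[s\,(I+C)x]=\gamma\int_0^\infty\!\!\int_0^\infty e^{-(1+\alpha)\tau}e^{\alpha\sigma}\,\mathbb E\big[s\,(I+C)Q_\sigma(\ell_\zeta x^*)\big]d\tau\,d\zeta .$$
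Fix $\zeta$ and change variables from $\tau$ to $\sigma$. By (6), $\theta(\zeta)e^{-(1+\alpha)\tau}\,d\tau=-e^{-(1+\alpha)\sigma}\,d\sigma$. The variable $\sigma$ ranges over $(0,J)$, where $e^{-(1+\alpha)J}=1-\theta(\zeta)$ and possibly $J=\infty$. The inner integral becomes
$$\frac1{\theta(\zeta)}\int_0^J e^{-\sigma}\,\mathbb E\big[s\,(I+C)Q_\sigma(\ell_\zeta x^*)\big]d\sigma=\frac{\mathbb E\big[s\,(I-e^{-J}Q_J)(\ell_\zeta x^*)\big]}{\theta(\zeta)}\le\frac{\mathbb E[s\,\ell_\zeta x^*]}{\theta(\zeta)} .$$
Write $\frac1\theta=1+(\frac1\theta-1)$, and bound $x^*$ by $1$ in the second summand. By (5) and (3),
$$\mathbb E[s\,(I+C)x]\le\gamma\,\mathbb E[s\,x^*]+\gamma\delta\,\mathbb E[s].$$
Since $\gamma\delta=1-\gamma$, subtracting the seller's term from the buyer's term gives (4). ∎

The proof uses private values exactly where $b$ commutes with $Q_\sigma$ and $s$ commutes with $P_\tau$. With interdependent values this step fails, and ladders do rule out every constant approximation [DEGST25].

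We now prove Lemma 1. The proof of Lemma 2 is a calculation, given in Appendix A.

*Proof of Lemma 1.* Consider the linear program that maximizes $\mathbb E[(b-s)x]$ over $0\le x\le1$ and unrestricted $p_b,p_s$, subject to BIC, interim IR and $\mathbb E[p_b-p_s]\ge0$. It is feasible and bounded. Any expected surplus can be returned to the buyer as a constant, so some optimal solution is balanced in expectation.

Multiply each BIC and IR constraint by the probability of its type. Give the buyer's BIC constraints multipliers $\lambda(t,t')\geq0$ and his IR constraints multipliers $\iota(t)\geq0$. These define a buyer ladder $A$. The seller's multipliers similarly define a seller ladder $C$. With multiplier $\alpha\ge0$ on the budget, the Lagrangian is
$$\mathbb E[(b-s)x]+\mathbb E[b\,Ax-Ap_b]+\mathbb E[Cp_s-s\,Cx]+\alpha\,\mathbb E[p_b-p_s].$$
By strong duality, there are multipliers for which its supremum over $0\le x\le 1$ and all $p_b,p_s$ equals the optimal value. This supremum is finite, so the terms involving $p_b$ and $p_s$ vanish identically, which is (1). What remains is $\mathcal L(x)$. ∎

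## 4 Strong Budget Balance

### 4.1 A Prior-Free Mechanism

**Definition 4 (The random-fee mechanism).** A rate $T$ is drawn uniformly from $[0,0.4]$ and shown only to the seller. She has two options.

- She may *ask* a price $p>0$. She then pays the buyer a fee $Tp$, and he accepts or rejects the price $p$.
- She may *pass*. The buyer then offers a price, which she accepts or rejects.

A player who faces a price accepts it if and only if trading at that price is weakly profitable. This response is optimal under any beliefs, and we fix it throughout.

**Theorem 2.** *For every information structure, the random-fee mechanism has a Bayes–Nash equilibrium, and every such equilibrium has welfare at least $0.69\cdot OPT$. In particular, a BIC, interim IR and strongly budget-balanced mechanism attains this guarantee.*

In this section $\gamma=0.69$ and $\rho=11/6$. We use the following inequality, proved in Appendix B.

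**Lemma 3.** *Let $s,V\ge0$, $Y\in[0,1]$ and $z=0.4Y$. Let $G:(s,\infty)\to[0,1]$ and $y:(s,\infty)\to[0,Y]$ be measurable, with $(p-s)G(p)\le V+zp$ for all $p>s$. Then*
$$\gamma(1-Y)\int_s^{\rho s}G\,dp+\int_s^\infty\big[G\,(y-(1-\gamma)Y)-0.4\,y^2\big]^+dp\ \le\ (1-\gamma)s+V+zYs .$$

*Proof of Theorem 2.* We describe the seller's best response, establish existence, and then bound the welfare.

*The seller's best response.* Fix the buyer's offer strategy and a seller type $u$ with value $s$. Let $\pi\ge0$ be her expected profit from passing, which does not depend on $T$. Let
$$G(p)=\Pr[b\ge p\mid u],\qquad R(p)=(p-s)G(p),\qquad z=\min\Big\{0.4,\ \sup_{p>0}\frac{R(p)-\pi}{p}\Big\}.$$
The supremum is non-negative, as can be seen by letting $p\to\infty$. She strictly prefers to ask when $T<z$, and to pass when $z<T\le 0.4$. So she asks with probability $Y=z/0.4$. This number is our measure of how informed she is.

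*Existence.* An ask that beats passing can be raised to the next buyer value without lowering $(R(p)-\pi)/p$. So the supremum above is a maximum of $0$ and finitely many affine functions of $\pi$. Hence $Y$ is continuous in the buyer's mixed strategy.

Each buyer type has a best offer in the finite set consisting of $0$ and the seller's values. His payoff from each such offer is continuous in the numbers $Y(u)$. Kakutani's theorem therefore gives an equilibrium.

The seller can secure a non-negative profit by passing, and the buyer can do so by offering $0$. All money moves between the two players. The revelation principle then gives the direct mechanism in the statement.

*The buyer's profit after a pass.* Fix any equilibrium. We use a random deviation of the kind that is standard for first-price auctions [ST13]. The buyer offers $\xi b$, where $\xi$ has density $\gamma\rho/(1-\xi)$ on $[0,1/\rho]$. The total mass is $1.265\ln 2.2<1$, and with the remaining probability he offers $0$.

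Against a seller with value $s$, this earns at least $\gamma(b-\rho s)^+$. His equilibrium profit from outcomes in which the seller passes is therefore at least $\gamma\,\mathbb E[(1-Y)(b-\rho s)^+]$.

*Accounting by seller type.* For $T<z$, let $p_T$ be the ask of type $u$. An ask $p$ creates expected gains from trade $R(p)+\int_p^\infty G$. Hence $ALG\ge\mathbb E[W(u)]$, where
$$W(u)=s+\frac1{0.4}\int_0^z\Big(R(p_T)+\int_{p_T}^\infty G\Big)dT+(1-Y)\Big(\pi+\gamma\int_{\rho s}^\infty G\Big).$$
It suffices to show that $W(u)$ is at least $\gamma\,\mathbb E[\max\{b,s\}\mid u]=\gamma\big(s+\int_s^\infty G\big)$.

Let $v(T)=\max\{\pi,\ \sup_p(R(p)-Tp)\}$ and $V=v(z)$. Then $R(p)\le V+zp$ for all $p$, and $V=\pi$ unless $Y=1$. The function $v$ is convex, with subgradient $-p_T$ at each $T<z$. So $p_T$ is non-increasing in $T$, and
$$R(p_T)=v(T)+Tp_T=V+\int_T^z p_{T'}\,dT'+Tp_T .$$

Let $y(p)=\Pr[T<z\text{ and }p_T>p]$. This event is an initial interval of rates, of length $0.4\,y(p)$. Therefore
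$$\frac1{0.4}\int_0^zR(p_T)\,dT=YV+\frac1{0.4}\int_0^z2Tp_T\,dT=YV+0.4\int_0^\infty y^2\,dp,$$
$$\frac1{0.4}\int_0^z\int_{p_T}^\infty G\,dp\,dT=\int_0^\infty G\,(Y-y)\,dp .$$
Every ask exceeds $s$, so $y=Y$ on $[0,s]$. Also $YV+(1-Y)\pi=V$. Substituting gives
$$W(u)-\gamma\Big(s+\int_s^\infty G\Big)=(1-\gamma)s+V+zYs-\gamma(1-Y)\int_s^{\rho s}G-\int_s^\infty\big[G\,(y-(1-\gamma)Y)-0.4\,y^2\big].$$
This is non-negative by Lemma 3. ∎

### 4.2 An Impossibility for Deterministic Mechanisms

Here a mechanism is deterministic. At every reported profile, it either trades at a price in $[s,b]$ or leaves both the item and the money in place. Our instance has the L-shaped support introduced in [DS24], with a geometric ladder as one of its arms.

**Theorem 3.** *For every $\eta>0$ there is a joint distribution on which every such BIC mechanism has $ALG\le\big(\frac e{e+1}+\eta\big)OPT$.*

*Proof.* Let $n$ be large. We specify weights instead of probabilities, since normalization affects neither incentives nor ratios.

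- For $i=1,\dots,n$, the profile $(b,s)=(2^i,0)$ has weight $1/(e\,n\,2^i)$. We call these buyers *low*.
- The *high* buyer has value $B=n2^n$ and total weight $1/B$. Given this buyer, $r=s/B$ is supported on $\{0,\frac1n,\dots,\frac{n-1}n\}$. At these points its distribution function is $F(r)=\max\big\{\frac1e,\ \min\{1,\frac{1/e-3/n}{1-r}\}\big\}$.

We have $OPT=1+1/e$ and $F(0)=1/e$. The mean of $r$ tends to $1-2/e$ as $n\to\infty$. At every positive $r$ in the support, $F(r)(1-r)\le 1/e-3/n$.

If no low buyer trades, then $ALG\le1$. Otherwise, all low buyers who trade pay the same price, because each is certain that $s=0$. Their weighted payments total at most $\frac{2}{en}<\frac1n$. By imitating one of them, the high buyer gets weighted profit at least $\frac1e-\frac1n$.

Suppose that the high buyer also trades with some seller of positive value, and let $rB$ be the largest such value. Sellers of positive value know the buyer's type, so those who trade all receive the same price $qB\ge rB$. The seller with value $0$ can imitate them and collect $q/e$. Her weighted receipt from the high buyer is therefore at least $\frac qe-\frac1n$. This leaves the high buyer a weighted profit of at most
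$$\Big(F(r)-\frac1e\Big)(1-q)+\frac1e-\frac qe+\frac1n=F(r)(1-q)+\frac1n\le\frac1e-\frac2n,$$
which contradicts BIC.

So no seller of positive value trades, and $ALG\le\frac1e+\frac1e+(1-\frac2e)+o(1)=1+o(1)$. ∎

## A Proof of Lemma 2

Recall that $\delta=3/17$ and $1+\alpha=1/(1-a)$. Define
$$c=\frac{a(1-a)}{2-a},\qquad \varepsilon=e^{-\delta/c},\qquad v=\varepsilon^{1-a},\qquad m(\zeta)=\min\{1,e^{-\zeta}/v\},\qquad \theta(\zeta)=1-\varepsilon+\varepsilon\,m(\zeta).$$

**Inequality (2).** Let $\varphi_\theta(\tau)=(1-\theta e^{-(1+\alpha)\tau})^{-a}$. This is at least $1$, and it is increasing and convex in $\theta$. Hence
$$\varphi_{\theta(\zeta)}\le\varphi_{1-\varepsilon}+\frac{e^{-\zeta}}v\,(\varphi_1-\varphi_{1-\varepsilon}).$$
Taking $\zeta=i-\tau$, the left-hand side of (2) is at most
$$\int_0^\infty e^{-\tau}\varphi_{1-\varepsilon}\,d\tau\;-\;e^{-i}\;+\;\frac{e^{-i}}v\int_0^\infty(\varphi_1-\varphi_{1-\varepsilon})\,d\tau. \tag{7}$$

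By the binomial series, the first integral is $1+\sum_{n\ge1}c_n(1-\varepsilon)^n$, where
$$c_n=\frac{a(a+1)\cdots(a+n-1)}{n!}\cdot\frac{1-a}{n+1-a}.$$
Here $c_1=c$. For $n\ge2$,
$$\frac{n\,c_n}{(n-1)\,c_{n-1}}=\frac{(n-1+a)(n-a)}{(n-1)(n+1-a)}\le1,$$
because the denominator exceeds the numerator by $(1-a)(n-1-a)$. Thus $c_n\le c/n$, and the first integral is at most $1+c\ln(1/\varepsilon)=1+\delta$.

In the second integral, substitute $w=e^{-(1+\alpha)\tau}$. Subtract $1$ from each of the two terms and rescale the second. This gives
$$(1-a)\int_{1-\varepsilon}^1\frac{(1-w)^{-a}-1}{w}\,dw\le(1-a)\int_{1-\varepsilon}^1(1-w)^{-a}\,dw=v,$$
where we used $1-(1-w)^a\le w$. So (7) is at most $1+\delta$.

**Inequality (3).** We have $\frac1\theta-1\le\frac{\varepsilon(1-m)}{1-\varepsilon}$, and
$$\int_0^\infty\alpha e^{-\alpha\zeta}(1-m(\zeta))\,d\zeta=\frac{v^\alpha}{1+\alpha}=(1-a)\,\varepsilon^a.$$
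Since $(1+a)/c=1+\frac{2}{a(1-a)}$, the left-hand side of (3) is at most
$$\frac{(1-a)\,\varepsilon^{1+a}}{1-\varepsilon}=\frac{e^{-\delta}\mu(a)}{1-\varepsilon},\qquad\text{where }\ \mu(a)=(1-a)\exp\Big(-\frac{2\delta}{a(1-a)}\Big).$$
The function $\ln\mu$ is concave, and $e^{-\delta}<0.839$. We consider two cases.

- *Case $a\le0.45$.* We have $\mu(3/8)<0.1387$ and $0<(\ln\mu)'(3/8)<0.007$, so $\mu(a)<0.139$. The function $c$ increases on this range, so $\varepsilon<0.332$. The bound is at most $0.839\cdot0.139/0.668<0.175<\delta$.
- *Case $a\ge0.45$.* We have $\mu(0.45)<0.133$ and $(\ln\mu)'(0.45)<0$, so $\mu(a)<0.133$. Since $c\le3-2\sqrt2$, we get $\varepsilon<0.358$. The bound is at most $0.839\cdot0.133/0.642<0.175<\delta$. ∎

## B Proof of Lemma 3

Let $M=V+zs$. The hypothesis says that $G(s+x)\le\min\{1,\ z+M/x\}$ for $x>0$. The right-hand side of the lemma equals $(0.31-z(1-Y))s+M$. Denote the two integrals on the left by $I_1$ and $I_2$.

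**The second integral.** We claim that $I_2\le M\,H(Y)$, where $H(0)=0$ and
$$H(Y)=Y\Big(0.69\ln\frac{1-z}z+0.652\Big).$$
This is trivial for $Y=0$. For $Y>0$, put $q=G/z$ and $\eta=y/Y\in[0,1]$. The expression in brackets equals $zY\big(q(\eta-0.31)-\eta^2\big)$. Maximizing over $\eta$ bounds it by $zY\,L(q)$, where
$$L(q)=\frac{q^2}4-0.31q\quad(q\le2),\qquad L(q)=0.69q-1\quad(q\ge2).$$
The function $L^+$ is non-decreasing and vanishes for $q\le1.24$. This proves the claim when $M=0$.

For $M>0$, substitute $w=M/(zx)$ and let $w_0=(1-z)/z\ge1.5$. Then $q\le1+\min\{w,w_0\}$, so
$$\frac{I_2}{MY}\le\int_{0.24}^1\frac{w^2/4+0.19w-0.06}{w^2}\,dw+\int_1^{w_0}\frac{0.69w-0.31}{w^2}\,dw+\frac{0.69w_0-0.31}{w_0}.$$
The right-hand side equals $0.19\ln\frac{25}6+0.38+0.69\ln w_0$, which is less than $0.652+0.69\ln w_0$. This proves the claim.

The function $H$ is concave, with $H'(Y)=0.69\ln\frac{1-z}{z}+0.652-\frac{0.69}{1-z}$. Its tangents at $Y=2/5$ and $Y=5/6$ give, on $[0,1]$,
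$$H(Y)\le0.33+0.975\,Y\qquad\text{and}\qquad H(Y)\le0.96. \tag{8}$$

**The first integral.** Fix any $k\ge0$. Use $G\le1$ for $x\le\frac{5s}6e^{-k}$, and $G\le z+M/x$ for larger $x$. This gives
$$I_1\le\frac{5s}6\big(z+(1-z)e^{-k}\big)+Mk .$$

**Combining the bounds.** Comparing the coefficients of $M$ and of $s$, it suffices to find $k\ge0$ such that
$$0.69(1-Y)k\le1-H(Y)\qquad\text{and}\qquad\Phi:=(1-Y)\big(0.63Y+0.575(1-0.4Y)e^{-k}\big)\le0.31 .$$

- *Case $Y\ge0.6$.* Take $k=0.14$. The first condition follows from $H\le0.96$. Since $e^{-k}<0.87$, we have $\Phi\le(1-Y)(0.501+0.43Y)\le0.304$.
- *Case $Y\le0.6$.* Take $k=\frac{0.67-0.975Y}{0.69(1-Y)}$, which lies in $[0.3,1]$. The first condition follows from (8). By convexity, $e^{-k}\le0.901-0.532k$ on $[0.3,1]$, and hence $(1-Y)e^{-k}\le0.385-0.149Y$. Therefore
$$\Phi\le0.221375+0.455775\,Y-0.59573\,Y^2\le0.309 .$$

Both conditions hold in each case, which proves the lemma. ∎
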